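\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\title[Locally finite branching]{Locally finite branching for connections at infinity, by a flow on paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson proved that for a general pencil of connections $\nabla +t\theta$ on a compact Riemann surface, the Laplace
transform of a transport matrix continues analytically with locally finite branching, and he located its possible
singularities in terms of the spectral curve. We give a short self-contained proof. All of the cycles of integration are
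moved by one explicit vector field on a space of paths. The argument needs no trees and no study of the dynamics near
turning points, and it applies whenever the spectral curve is reduced.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

We consider a holomorphic vector bundle $E$ of rank $r$ on a compact Riemann surface $X$, with a holomorphic connection
$\nabla$ and a Higgs field $\theta \in H^0(X, \operatorname{End}(E)\otimes \Omega ^1_X)$. Let $m(t)$ be the transport
matrix of $\nabla +t\theta$ along a path $\gamma$ from $p$ to $q$. Its behavior for large $t$ is governed by the
singularities of the Laplace transform
$$
f(\zeta )=\int _0^{\infty}m(t)e^{-\zeta t}\,dt,
$$
which extends holomorphically to a neighborhood of $\zeta =\infty$. The main theorem of Simpson's paper \cite{Simpson}
says that for general $(E,\theta )$, the continuation of $f$ along paths of length at most $M$ is obstructed only by a
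finite set $S_M$. This property is called {\em locally finite branching} (Definition \ref{lfb}). The purpose of this
paper is to give a simpler proof.

The sets $S_M$ are described by the {\em spectral curve} $V\subset T^{\ast}X$ of eigenvalues of $\theta$, and by the
tautological one-form $\alpha$ on $T^{\ast}X$. Let $\Rr \subset X$ be the set of {\em turning points}, where $\theta$ has
a repeated eigenvalue. A {\em piecewise homotopy lifting} of $\gamma$ is a finite sequence of paths $\tilde{\gamma}_n$ in
$V$ whose projections fit end to end, with junctions in $\Rr$, to form a path homotopic to $\gamma$. Write
$\Sigma (\gamma )$ for the set of numbers $-\sum _n\int _{\tilde{\gamma}_n}\alpha$ obtained from such liftings. The sign
is dictated by the case of rank one, where $m(t)=m(0)\exp (-t\int _{\gamma}\theta )$. It does not appear in
\cite{Simpson}, where the exponentials are written with the opposite convention.

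\begin{theorem}
\label{mainplus}
Suppose that $\Rr \neq X$ and that $p,q\notin \Rr$. Then $f$ has an analytic continuation with locally finite branching,
and the sets $S_M$ can be chosen inside $\Sigma (\gamma )$.
\end{theorem}

A general Higgs bundle satisfies these hypotheses, so this contains \cite[Theorem 1.1]{Simpson}. We deduce it from
Theorem \ref{main} below, which treats systems with diagonal leading term and contains \cite[Theorem 6.3]{Simpson}.

Both proofs begin by expanding $f$ as a series of integrals over simplices, and continue $f$ by moving the simplices. The
difficulty is to keep them away from the turning points, with estimates good enough to sum the series. In \cite{Simpson}
each coordinate of a simplex follows its own gradient flow, and coordinates merge and split. The resulting cells are
indexed by trees. The trees are controlled by a study of the flow lines near the turning points, under a genericity
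hypothesis, and the convergence estimates are taken from the book \cite{abmade}.

Here we regard a point of a simplex as a whole path whose successive pieces are colored by eigenvalues. Each point of the
path looks at the colors $i$ just behind it and the colors $j$ just ahead, and moves in the average of the corresponding
gradient directions. Distances are measured in a flat metric in which the turning points are infinitely far away, so they
are never reached. An integration by parts shows that this motion changes the exponent at a rate comparable to the amount
of mixing of colors (Lemma \ref{estimates}). When there is little mixing, the exponent is close to $S_M$ (Lemma
\ref{nearcritical}). The vector field is Lipschitz uniformly in the number of pieces, so each simplex remains a single
simplex and Gronwall's inequality gives convergence.

Several ingredients come from earlier work. The expansion, the idea of moving each of its terms separately, the gradient
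directions, and the metric which gives local finiteness are Simpson's \cite{abmade} \cite{Simpson}. Moving a simplex by a
Lipschitz flow which respects its faces, with a Jacobian bound exponential in the dimension, is the method of Sauzin
\cite{Sauzin} and Kamimoto and Sauzin \cite{KamimotoSauzin} for iterated convolutions. Our vector field plays the role of
a pseudo-gradient in the sense of Palais \cite{Palais}, and Lemma \ref{nearcritical} is a gradient inequality of the kind
associated with {\L}ojasiewicz. What is new, as far as we know, is the vector field of \S \ref{choice} and its estimates.
No result of the papers just cited is assumed.

The question belongs to the theory of resurgence of \'Ecalle and Voros \cite{Ecalle} \cite{Voros} \cite{CNP}. For
Schr\"odinger equations, that is in rank two, Nikolaev \cite{Nikolaev} has obtained a detailed description of the Borel
transforms of WKB solutions by another method. In arbitrary rank the statement is recalled in \cite{KNPS}, but we know of
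no earlier proof besides that of \cite{Simpson}.

\section{Reduction to a diagonal system}
\label{pullback}

Let $Y$ be a compact Riemann surface with pairwise distinct holomorphic one-forms $\alpha _1,\ldots ,\alpha _r$, where
$r\geq 2$. The genus of $Y$ is then positive, and we identify its universal cover $Z$ with the unit disc or the plane, with
coordinate $z$. Let $R\subset Z$ be a closed discrete set containing the zeros of all $\alpha _i-\alpha _j$, $i\neq j$, and
put $Z^{\ast}=Z-R$. A {\em diagonal system} is an equation
\begin{equation}
\label{system}
dy=(tA+B)y,\qquad A=\operatorname{diag}(\alpha _1,\ldots ,\alpha _r),
\end{equation}
where $B=(b_{ij}(z)\,dz)$ is any matrix of holomorphic one-forms on $Z^{\ast}$. No condition is imposed on $B$ at the
points of $R$.

\begin{lemma}
\label{reduction}
Suppose $r\geq 2$ and $\Rr \neq X$. There are a diagonal system, a holomorphic map $\varphi :Z\rightarrow X$ and liftings
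$\pi _i:Z\rightarrow V$ of $\varphi$, such that $R=\varphi ^{-1}(\Rr )$, the map $Z^{\ast}\rightarrow X-\Rr$ is a
covering, and $\alpha _i=-\pi _i^{\ast}\alpha$. In a frame of $\varphi ^{\ast}E$ over $Z^{\ast}$ independent of $t$, the
horizontal sections of $\varphi ^{\ast}(\nabla +t\theta )$ are the solutions of \eqref{system}.
\end{lemma}
\begin{proof}
The set $\Rr$ is finite, since it is the zero set of the discriminant. The orderings of the eigenvalues form a finite
covering of $X-\Rr$. Complete a connected component to a compact Riemann surface $Y$. The eigenvalues are bounded near
$\Rr$, so they extend to holomorphic maps $\pi _i:Y\rightarrow V$. The forms $\alpha _i=-\pi _i^{\ast}\alpha$ have distinct
values at every point over $X-\Rr$. Now pull everything back to $Z$. Over $Z^{\ast}$ the bundle $\varphi ^{\ast}E$ is the
sum of its eigenline bundles. These are trivial, as is every holomorphic line bundle on a noncompact Riemann surface
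\cite[\S 30]{Forster}. Trivializing them gives the frame.
\end{proof}

\section{The Laplace transform and its expansion}
\label{laplace}

Fix a diagonal system and a path $\gamma :[0,1]\rightarrow Z^{\ast}$ from $p$ to $q$, which we may take to be smooth. Let
$m(t)$ be the transport matrix of \eqref{system} along $\gamma$. For a multi-index $I=(i_0,\ldots ,i_k)$, with the
convention $z_0=p$ and $z_{k+1}=q$, put
\begin{align*}
g_I(z_1,\ldots ,z_k)&=\sum _{n=0}^k\int _{z_n}^{z_{n+1}}\alpha _{i_n},\\
b_I&=b_{i_1i_0}(z_1)\cdots b_{i_ki_{k-1}}(z_k)\,dz_1\wedge \cdots \wedge dz_k\;{\bf e}_{i_ki_0},
\end{align*}
where ${\bf e}_{ij}$ is the elementary matrix. Let $\Delta _k$ be the simplex $0\leq \xi _1\leq \cdots \leq \xi _k\leq 1$,
and let $\gamma _k:\Delta _k\rightarrow (Z^{\ast})^k$ be the map $\xi \mapsto (\gamma (\xi _1),\ldots ,\gamma (\xi _k))$.
Iterating the formula of variation of constants, with $B$ as the perturbation, gives
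$$
m(t)=\sum _I\int _{\Delta _k}\gamma _k^{\ast}\bigl( e^{tg_I}b_I\bigr) .
$$
On these simplices $|g_I|\leq \kappa :=\int _{\gamma}\max _i|\alpha _i|$. There are $r^{k+1}$ terms of order $k$, each
bounded by $e^{\kappa |t|}C^k/k!$. We may therefore transform term by term when $\Re \zeta >\kappa$, and obtain
\begin{equation}
\label{expansion}
f(\zeta )=\sum _I\int _{\Delta _k}\gamma _k^{\ast}\Bigl( \frac{b_I}{\zeta -g_I}\Bigr) .
\end{equation}
This series defines $f$ as a holomorphic function for $|\zeta |>\kappa$. The following notion is that of
\cite[Definition 6.2]{Simpson}.

\begin{definition}
\label{lfb}
We say that $f$ has an {\em analytic continuation with locally finite branching} when each $M>0$ admits a finite set
$S_M\subset \cc$ with the following property: $f$ continues along every piecewise linear path of length at most $M$ which
starts in $|\zeta |>\kappa$ and avoids $S_M$.
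\end{definition}

The choice of $\kappa$ is immaterial. If $f$ is holomorphic outside a smaller disc, a path starting there can be preceded
by a segment of bounded length which comes from $|\zeta |>\kappa$ and avoids a given finite set.

\begin{theorem}
\label{main}
For any diagonal system and any path $\gamma$ in $Z^{\ast}$, the function $f$ has an analytic continuation with locally
finite branching. The sets $S_M$ can be chosen to consist of values $g_I(z_1,\ldots ,z_k)$ with $k\geq 0$ and all
$z_n\in R$.
\end{theorem}

If $\gamma$ is a contractible loop in $Z^{\ast}$, then $m(t)$ is the identity matrix and $f$ has only a pole at
$0=\int _p^q\alpha _1$. We exclude this case from now on.

\section{Colored paths and their lengths}
\label{lengths}

A {\em colored path} is an absolutely continuous path $z:[0,1]\rightarrow Z$ from $p$ to $q$, together with a step
function $c:[0,1]\rightarrow \{ 1,\ldots ,r\}$. Its {\em action} and its {\em length} are
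$$
g(z,c)=\int _0^1\alpha _{c(s)}(z'(s))\,ds,\qquad \ell (z)=\int _z\min _{i\neq j}|\alpha _i-\alpha _j| .
$$
If $I$ is the sequence of colors and $z_1,\ldots ,z_k$ are the points separating them, then
$g(z,c)=g_I(z_1,\ldots ,z_k)$. Call the colored path {\em critical} if its color changes only at points of $R$. Let
$\Sigma _L$ be the set of actions of critical colored paths of length at most $L$.

The density defining $\ell$ is continuous and has isolated zeros, so it defines a length metric $d$ on $Z$ with the usual
topology. This metric is complete, since the deck group acts by isometries with compact quotient. Closed balls in a
complete, locally compact length space are compact, by the Hopf--Rinow theorem \cite[I.3.7]{BridsonHaefliger}.

\begin{lemma}
\label{finiteness}
Each $\Sigma _L$ is finite.
\end{lemma}
\begin{proof}
Cut a critical path of length at most $L$ at its changes of color. The endpoints of the pieces lie in the finite set made
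up of $p$, $q$ and the points of $R$ within distance $L$ of $p$. As $Z$ is simply connected, the contribution of a piece
to the action depends only on its color and endpoints, and is zero if the endpoints coincide. The other pieces have
lengths bounded below, so their number is bounded.
\end{proof}

Now fix $M$, and put
$$
L=\ell (\gamma )+6M,\qquad S_M=\Sigma _{L+1}.
$$
Choose an open Euclidean disc $U$ with compact closure in $Z$, containing the closed $d$-ball of radius $L$ about $p$. Put
$U^{\ast}=U-R$. For a small constant $\epsilon >0$, define
$$
h(z)=\epsilon \prod _{w\in R\cap \overline{U}}(z-w),\qquad \alpha _i=a_i\,\frac{dz}{h},\qquad a_{ij}=a_i-a_j.
$$
The $a_i$ are holomorphic on $Z$. For $i\neq j$, the zeros of $a_{ij}$ in $\overline{U}$ are exactly those of $h$. The flat
metric mentioned in the introduction is $|dz/h|$.

\begin{lemma}
\label{flat}
If $\epsilon$ is small enough, the following hold.
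\newline
{\rm (i)} On $U$ we have $|h\,da_{ij}/dz|\leq \frac{1}{4}|a_{ij}|$.
\newline
{\rm (ii)} Every path homotopic to $\gamma$ in $Z^{\ast}$ has $\int |dz/h|\geq 1$.
\newline
{\rm (iii)} There are $C_1,\eta _1>0$ such that if $i\neq j$, $y\in U^{\ast}$ and $|a_{ij}(y)|<\eta _1$, then $y$ is joined
to a point of $R$ by a segment along which $\int |\alpha _i-\alpha _j|\leq C_1|a_{ij}(y)|$.
\end{lemma}
\begin{proof}
For $i\neq j$, the logarithmic derivative of $a_{ij}$ is independent of $\epsilon$. Its poles in $\overline{U}$ are simple
and are cancelled by the zeros of $h$. This gives (i).

Take a small disc about $p$ in $U^{\ast}$, not containing $q$ unless $q=p$. Since $\gamma$ is not a contractible loop,
every path homotopic to it leaves this disc. This gives (ii).

Near $w\in R\cap \overline{U}$, let $\nu \geq 0$ be the order of vanishing of $\alpha _i-\alpha _j$. Both $|a_{ij}(y)|$ and
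the integral of $|\alpha _i-\alpha _j|$ over $[y,w]$ are comparable to $|y-w|^{\nu +1}$. On the rest of $\overline{U}$, the
function $|a_{ij}|$ has a positive lower bound. This gives (iii).
\end{proof}

Fix such an $\epsilon$. Let $\Aa$ be the Banach space of absolutely continuous functions $[0,1]\rightarrow \cc$, with norm
$\| z\| =\sup |z|+\int |z'|$. Let $\Pp$ be the set of $z\in \Aa$ which go from $p$ to $q$ in $U^{\ast}$ and are homotopic
to $\gamma$ in $Z^{\ast}$. It is open in the closed affine subspace $z(0)=p$, $z(1)=q$.

\section{Choice of the vector field}
\label{choice}

Let $z\in \Pp$ and let $c$ be a coloring. Functions on $U^{\ast}$ will be evaluated at $z(s)$ without mention. A prime
means $d/ds$, taken between the changes of color. Put
$$
u=z'/h(z),\qquad x(s)=\int _0^s|u|,
$$
so that $x$ is arclength in the flat metric and $dx=|u|\,ds$. Let $\chi _i$ be the indicator function of $\{ c=i\}$. The
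weights of the color $i$ in the recent past and in the near future are
$$
P_i(s)=e^{-x(s)}\int _0^s\chi _i\,e^{x}\,dx,\qquad F_i(s)=e^{x(s)}\int _s^1\chi _i\,e^{-x}\,dx .
$$
They are nonnegative, with $\sum P_i\leq 1$, $\sum F_i\leq 1$ and $P_i(0)=F_i(1)=0$. Since $P_i'=(\chi _i-P_i)|u|$ and
$F_j'=(F_j-\chi _j)|u|$, we have
\begin{equation}
\label{product}
(P_iF_j)'=(\chi _iF_j-\chi _jP_i)\,|u| .
\end{equation}
Put $e_{ij}=|a_{ij}|/a_{ij}$ for $i\neq j$, and $e_{ii}=0$. Lemma \ref{flat} (i) gives
\begin{equation}
\label{slow}
|a_{ij}'|\leq \tfrac{1}{4}|a_{ij}|\,|u|,\qquad |e_{ij}'|\leq \tfrac{1}{4}|u| .
\end{equation}
We will move the path in the direction $h(z)v$, where
$$
v=\sum _{i,j}P_iF_j\,e_{ij}.
$$
Note that $v\in \Aa$ and $v(0)=v(1)=0$. A change from color $i$ to color $j$ at the parameter $s$ contributes
$a_{ij}v(s)$ to the derivative of the action in this direction. Summing over the changes of color, this derivative is
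$$
N=\int _0^1(a_cv)'\,ds .
$$
We compare it with the following measure of the mixing of colors:
$$
Q=Q^-+Q^+,\qquad Q^-=\int \sum _i|a_{ci}|P_i\,dx,\qquad Q^+=\int \sum _j|a_{cj}|F_j\,dx .
$$
Finally put $\rho =\min _{i\neq j}|a_{ij}|$, so that $\ell (z)=\int \rho \,dx$.

\begin{lemma}
\label{estimates}
For every $z\in \Pp$ and every coloring,
\newline
{\rm (i)} $Q\leq 4|N|$;
\newline
{\rm (ii)} $|v|\leq 1$ and $|v'|\leq 3|u|$;
\newline
{\rm (iii)} $\int _0^1\rho \,\bigl( |v'|+\frac{1}{4}|vu|\bigr) \,ds\leq 6|N|$.
\end{lemma}
\begin{proof}
The function $a_ie_{ij}P_iF_j$ is absolutely continuous and vanishes at both ends. Subtracting the integral of its
derivative, for each $i,j$, gives
$$
N=\sum _{i,j}\int _0^1(a_{ci}e_{ij}P_iF_j)'\,ds .
$$
We have $a_{ci}\chi _i=0$ and $-a_{ci}e_{ij}\chi _j=|a_{ci}|\chi _j$. Hence, by \eqref{product}, the terms in which the
derivative falls on $P_iF_j$ add up to $Q^-$. By \eqref{slow} we have $|(a_{ci}e_{ij})'|\leq \frac{1}{2}|a_{ci}||u|$. As
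$\sum F_j\leq 1$, the remaining terms add up to at most $\frac{1}{2}Q^-$ in absolute value. Thus
$|N|\geq \frac{1}{2}Q^-$. Subtracting the derivative of $a_je_{ij}P_iF_j$ instead gives $|N|\geq \frac{1}{2}Q^+$ in the
same way. This proves (i).

Clearly $|v|\leq 1$. Put $G=\sum _{i\neq c}(P_i+F_i)$, which is at most $2$. If $i\neq j$, then one of $i,j$ differs from
$c$, so
$$
|v|\leq \sum _{i\neq j}P_iF_j\leq G .
$$
By \eqref{product} we have $\sum _{i\neq j}|(P_iF_j)'|\leq G|u|$, and then \eqref{slow} gives
$|v'|\leq \frac{5}{4}G|u|$. This proves (ii). It also bounds the integral in (iii) by $\frac{3}{2}\int \rho G\,dx$. Since
$\rho \leq |a_{ci}|$ for $i\neq c$, this is at most $\frac{3}{2}Q\leq 6|N|$.
\end{proof}

\begin{lemma}
\label{nearcritical}
For each $\delta >0$ there is $\eta >0$ with the following property. If $z\in \Pp$ has $\ell (z)\leq L$, and $c$ is any
coloring for which $|N|<\eta$, then $\dist (g(z,c),S_M)<\delta$.
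\end{lemma}
\begin{proof}
We change the colored path into a critical one, at a cost proportional to $Q$. Parametrize it by $x\in [0,\Lambda ]$. We
have $\Lambda \geq 1$ by Lemma \ref{flat} (ii). Put
$$
D(y)=\int _0^{\Lambda}e^{-|x-y|}\,\bigl| a_{c(x)c(y)}(z(x))\bigr| \,dx .
$$
The definitions of $P_i$ and $F_i$ show that $\int _0^{\Lambda}D(y)\,dy=Q$. Divide $[0,\Lambda ]$ into consecutive
intervals $J_n$ of lengths between $1$ and $2$. Choose $y_n\in J_n$ with $D(y_n)\leq \int _{J_n}D$, so that
$\sum D(y_n)\leq Q$. Put $c_n=c(y_n)$.

First give all of $J_n$ the color $c_n$. This changes the action by at most
$$
\sum _n\int _{J_n}|a_{c(x)c_n}|\,dx\leq e^2\sum _nD(y_n)\leq e^2Q .
$$
The color can now change only at the points $z_n$ of the path where $J_n$ meets $J_{n+1}$. By \eqref{slow}, each
$|a_{ij}|$ varies on $J_n$ by a factor of at most $e^{1/2}$. Also $J_n$ lies within distance $4$ of both $y_n$ and
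$y_{n+1}$. Therefore
\begin{align*}
|a_{c_nc_{n+1}}(z_n)|&\leq e^{1/2}\int _{J_n}\bigl( |a_{c(x)c_n}|+|a_{c(x)c_{n+1}}|\bigr) \,dx\\
&\leq e^5\bigl( D(y_n)+D(y_{n+1})\bigr) ,
\end{align*}
and the sum over $n$ is at most $2e^5Q$.

Suppose $2e^5Q<\eta _1$. Whenever $c_n\neq c_{n+1}$, insert a detour at $z_n$: go to a point of $R$ along the segment of
Lemma \ref{flat} (iii) with color $c_n$, and come back with color $c_{n+1}$. The resulting colored path is critical. The
detours change the action by at most $2e^5C_1Q$ and add at most $4e^5C_1Q$ to the length. Since $Q\leq 4|N|$, for $\eta$
small enough the new path has length at most $L+1$ and its action differs from $g(z,c)$ by less than $\delta$.
\end{proof}

\section{Properties of the flow}
\label{dynamics}

Let $\sigma :[0,T]\rightarrow \cc -S_M$ be a piecewise linear path parametrized by arclength, with $T\leq M$ and
$|\sigma (0)|>\kappa$. Choose $\delta >0$ such that $|\sigma (0)|\geq \kappa +\delta$ and $\sigma$ stays at distance at
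least $2\delta$ from $S_M$. Let $\eta$ be given by Lemma \ref{nearcritical}, and put
$$
\psi (N)=\frac{\overline{N}}{\max (|N|,\eta )^2}.
$$
This is a Lipschitz function on $\cc$, equal to $1/N$ for $|N|\geq \eta$, with $|\psi (N)|\leq 1/\eta$ and
$|N\psi (N)|\leq 1$ everywhere. For each coloring $c$ we get a vector field on $\Pp$,
$$
W_c(z)=\psi (N)\,h(z)\,v\;\in \;\Aa .
$$

\begin{lemma}
\label{lipschitz}
Let $K\subset U^{\ast}$ be compact and let $C_0>0$. On the set of $z\in \Pp$ with image in $K$ and $\| z\| \leq C_0$, the
map $W_c$ is bounded and Lipschitz, with constants independent of $c$.
\end{lemma}
\begin{proof}
Each of the following operations is bounded and Lipschitz on bounded sets, with constants independent of $c$:
\newline
---sums, and the products $\Aa \times \Aa \rightarrow \Aa$ and $\Aa \times L^1\rightarrow L^1$;
\newline
---differentiation $\Aa \rightarrow L^1$, and integration $L^1\rightarrow \Aa$ from either end or over all of $[0,1]$;
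\newline
---taking the absolute value, or multiplying by $\chi _i$, in $L^1$;
\newline
---the map $z\mapsto \Phi \circ z$ on $\Aa$, for a fixed smooth function $\Phi$ on $\cc$.
\newline
For the last one, use
$$
(\Phi \circ z-\Phi \circ \tilde{z})'=d\Phi _z(z'-\tilde{z}')+(d\Phi _z-d\Phi _{\tilde{z}})(\tilde{z}').
$$
Near $K$ the functions $h$, $1/h$, $a_i$ and $e_{ij}$ agree with smooth functions on $\cc$. So $u$, $x$, $P_i$, $F_i$, $v$
and $N=\sum _i\int \chi _i\,(a_iv)'\,ds$ are obtained from $z$ by a number of these operations depending only on $r$.
Finally, $\psi$ is bounded and Lipschitz.
\end{proof}

For a fixed coloring $c$, consider the ordinary differential equation
\begin{equation}
\label{flow}
\partial _{\tau}z^{\tau}=\dot{\sigma}(\tau )\,W_c(z^{\tau})
\end{equation}
in $\Pp$, where $\dot{\sigma}$ is the piecewise constant velocity of $\sigma$. As initial values we allow the paths
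$z^0=\gamma \circ \phi$, where $\phi$ is a nondecreasing piecewise linear map of $[0,1]$ onto itself.

\begin{theorem}
\label{mainbound}
For every coloring and every such initial value, the solution of \eqref{flow} exists on $[0,T]$. There are a compact set
$K\subset U^{\ast}$ and a constant $C$, independent of the coloring and the initial value, such that:
\newline
{\rm (i)} the image of $z^{\tau}$ lies in $K$;
\newline
{\rm (ii)} two solutions for the same coloring satisfy
$$
\| z^{\tau}-\tilde{z}^{\tilde{\tau}}\| \leq C\bigl( \| z^0-\tilde{z}^0\| +|\tau -\tilde{\tau}|\bigr) ;
$$
{\rm (iii)} if $z^0$ is constant on an interval, then $z^{\tau}$ is constant on that interval;
\newline
{\rm (iv)} $|g(z^{\tau},c)-\sigma (\tau )|\geq \delta$ for all $\tau \in [0,T]$.
\end{theorem}
\begin{proof}
By Lemma \ref{lipschitz} the field $W_c$ is locally Lipschitz, so there is a unique maximal solution. Along it put
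$\mu (\tau )=\dot{\sigma}(\tau )\psi (N)$. Then $|\mu |\leq 1/\eta$ and $|\mu N|\leq 1$, and
$$
\partial _{\tau}z=\mu \,h(z)v,\qquad \partial _{\tau}u=\mu \,v',\qquad \partial _{\tau}g=\mu N .
$$
The second formula follows from the first by differentiating $u=z'/h(z)$.

We need three bounds. First, Lemma \ref{flat} (i) gives $|\partial _{\tau}\log |a_{ij}||\leq \frac{1}{4}|\mu v|$ for
$i\neq j$. So the upper right derivative of the continuous function $\ell (z^{\tau})=\int \rho |u|\,ds$ is at most
$$
|\mu |\int _0^1\rho \,\bigl( |v'|+\tfrac{1}{4}|vu|\bigr) \,ds\leq 6|\mu N|\leq 6,
$$
by Lemma \ref{estimates} (iii). Hence $\ell (z^{\tau})\leq L$, and the path stays in the closed $d$-ball of radius $L$
about $p$. Second, since $|v|\leq 1$,
$$
\bigl| \partial _{\tau}\log |h(z)|\bigr| \leq \eta ^{-1}\sup _U|dh/dz| ,
$$
so $|h(z)|$ has a uniform positive lower bound. These two bounds confine the path to a fixed compact set
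$K\subset U^{\ast}$. Third, $|v'|\leq 3|u|$ gives
$$
\int _0^1|u|\,ds\leq e^{3M/\eta}\int _{\gamma}|dz/h| ,
$$
so $\| z^{\tau}\|$ has a uniform bound $C_0$.

Thus every solution stays in one set of the kind considered in Lemma \ref{lipschitz}. This set is closed in $\Aa$, and
$W_c$ is bounded on it, so the solution exists up to time $T$. We have proved (i), and (ii) follows from Lemma
\ref{lipschitz} and Gronwall's inequality.

If $z$ is constant on an interval, then so are $x$, $P_i$, $F_i$ and $W_c(z)$. Hence \eqref{flow} can be solved within the
closed subspace of functions constant on that interval, and uniqueness gives (iii).

At a time when $|g-\sigma |<\delta$, we have $\dist (g,S_M)>\delta$. Lemma \ref{nearcritical} then gives $|N|\geq \eta$,
so $\partial _{\tau}g=\dot{\sigma}$. Thus the continuous function $g-\sigma$ is locally constant on the open set of times
where $|g-\sigma |<\delta$. It follows that this set is either empty or all of $[0,T]$. It does not contain $0$, because
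$|g(z^0,c)|\leq \kappa$. This proves (iv).
\end{proof}

\section{Proofs of the theorems}
\label{proofs}

We use Stokes' formula in the following form \cite[\S 4.1]{Federer}. If $H$ is a Lipschitz map from a compact convex
polytope $\Pi$ of dimension $k+1$ to a Euclidean space, and $\omega$ is a smooth closed $k$-form near $H(\Pi )$, then
$\int _{\partial \Pi}H^{\ast}\omega =0$.

\begin{proof}[Proof of Theorem \ref{main}]
The set $S_M$ is finite by Lemma \ref{finiteness}, and its elements have the required form. We must continue $f$ along a
path $\sigma$ as in \S \ref{dynamics}.

Given $I=(i_0,\ldots ,i_k)$, put $s_n=n/(k+1)$ and give the interval $(s_n,s_{n+1})$ the color $i_n$. For
$\xi \in \Delta _k$, set $\xi _0=0$ and $\xi _{k+1}=1$. Let $\phi _{\xi}$ be the map which is affine on each of these
intervals and sends $s_n$ to $\xi _n$. Solve \eqref{flow} starting from $\gamma \circ \phi _{\xi}$, and put
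$$
H_I^{\tau}(\xi )=\bigl( z^{\tau}(s_1),\ldots ,z^{\tau}(s_k)\bigr) \in K^k .
$$
Then $H^0_I=\gamma _k$, and $|g_I\circ H_I^{\tau}-\sigma (\tau )|\geq \delta$ by Theorem \ref{mainbound} (iv). The
continuation will be given by
\begin{equation}
\label{continued}
f_{\tau}(\zeta )=\sum _I\int _{\Delta _k}(H_I^{\tau})^{\ast}\Bigl( \frac{b_I}{\zeta -g_I}\Bigr) ,\qquad
|\zeta -\sigma (\tau )|<\delta .
\end{equation}

We first show that this series converges. Use the increments $\lambda _n=\xi _{n+1}-\xi _n$, $0\leq n<k$, as coordinates on
$\Delta _k$. We have $\int |\phi _{\xi}'-\phi _{\tilde{\xi}}'|\leq 2\sum |\lambda _n-\tilde{\lambda}_n|$. As $\gamma$ is
smooth, $\| \gamma \circ \phi _{\xi}-\gamma \circ \phi _{\tilde{\xi}}\|$ is at most a fixed multiple of the same sum. By
Theorem \ref{mainbound} (ii), the map $H_I^{\tau}(\xi )$ is therefore Lipschitz in $(\tau ,\xi )$. Moreover the increments
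$w_n=z^{\tau}(s_{n+1})-z^{\tau}(s_n)$ satisfy
$$
\sum _{n<k}|w_n-\tilde{w}_n|\leq \| z^{\tau}-\tilde{z}^{\tau}\| \leq C_2\sum _{n<k}|\lambda _n-\tilde{\lambda}_n| ,
$$
with $C_2$ independent of $I$ and $\tau$. So, almost everywhere, each column of the matrix
$(\partial w_n/\partial \lambda _l)$ has $\ell ^1$ norm at most $C_2$, and its determinant is at most $C_2^k$ in absolute
value. Now $dz_1\wedge \cdots \wedge dz_k$ pulls back to $dw_0\wedge \cdots \wedge dw_{k-1}$, and $\Delta _k$ has volume
$1/k!$. If $C_3$ bounds all the $|b_{ij}|$ on $K$, then the terms of order $k$ in \eqref{continued} add up to at most
$$
\frac{r^{k+1}(C_2C_3)^k}{k!\,\bigl( \delta -|\zeta -\sigma (\tau )|\bigr)} .
$$
Hence $f_{\tau}$ is holomorphic in its disc. By \eqref{expansion}, $f_0$ is the restriction of $f$.

It remains to compare nearby values of $\tau$. Suppose $|\tilde{\tau}-\tau |<\delta /2$ and
$|\zeta -\sigma (\tau )|<\delta /2$. Let $\Pi$ be the product of $\Delta _k$ with the interval between $\tau$ and
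$\tilde{\tau}$. On $H_I(\Pi )$ we have $g_I\neq \zeta$. So $b_I/(\zeta -g_I)$ is a holomorphic form of top degree near this
set, and in particular it is closed. On a face $\xi _n=\xi _{n+1}$, where $0\leq n\leq k$, the initial path is constant on
$[s_n,s_{n+1}]$. By Theorem \ref{mainbound} (iii), this face is mapped at all times into the complex hypersurface
$z_n=z_{n+1}$, on which $dz_1\wedge \cdots \wedge dz_k$ restricts to zero. Stokes' formula shows that the terms of
$f_{\tau}(\zeta )$ and $f_{\tilde{\tau}}(\zeta )$ indexed by $I$ are equal. (For $k=0$ the term does not depend on $\tau$
at all.) Thus $f_{\tau}=f_{\tilde{\tau}}$ near $\sigma (\tau )$, and the $f_{\tau}$ form an analytic continuation of $f$
along $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainplus}]
If $r=1$, then $f(\zeta )=m(0)/(\zeta +\int _{\gamma}\theta )$ and the statement is clear. Otherwise apply Lemma
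\ref{reduction}, move $\gamma$ off $\Rr$ by a homotopy, and lift it to $Z^{\ast}$. In the frames at the two endpoints,
$m(t)$ is the transport matrix of \eqref{system}, so Theorem \ref{main} applies.

An element of $S_M$ has the form $g_I(z_1,\ldots ,z_k)$ with $z_n\in R$. Join $z_n$ to $z_{n+1}$ by a path in $Z$, for
$0\leq n\leq k$, and let $\tilde{\gamma}_n$ be its image under $\pi _{i_n}$. The projections of these paths to $X$ meet at
points of $\Rr$. They form a path homotopic to $\gamma$, because $Z$ is simply connected. Since
$\alpha _i=-\pi _i^{\ast}\alpha$, we get
$$
g_I(z_1,\ldots ,z_k)=-\sum _n\int _{\tilde{\gamma}_n}\alpha \;\in \;\Sigma (\gamma ). \qedhere
$$
\end{proof}

\section{Conclusion}
\label{conclusion}

The turning points entered the argument only through Lemma \ref{flat}, which uses nothing more than the fact that a
holomorphic function vanishes to finite order. This is why no genericity is needed. The matrix $B$ entered only through
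its size on a compact subset of $Z^{\ast}$, so its singularities can be arbitrary. Compactness of $Y$ served only to make
the $d$-balls in $Z$ compact.

Two questions raised in \cite{Simpson} are not answered here. Our constants grow very quickly as $\delta \rightarrow 0$,
so we do not learn whether $f$ has polynomial growth at its singularities. Nor do we decide whether the singularities in
Theorem \ref{mainplus} all come from continuous liftings of paths to $V$, since the detours in Lemma \ref{nearcritical}
allow any change of color at a turning point.

\begin{thebibliography}{99}

\bibitem{BridsonHaefliger}
M. Bridson, A. Haefliger. {\em Metric Spaces of Non-Positive Curvature}. Springer (1999).

\bibitem{CNP}
B. Candelpergher, J.-C. Nosmas, F. Pham. {\em Approche de la r\'esurgence}. Hermann, Paris (1993).

\bibitem{Ecalle}
J. \'Ecalle. {\em Les fonctions r\'esurgentes}, I--III. Publications Math\'ematiques d'Orsay (1981, 1985).

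\bibitem{Federer}
H. Federer. {\em Geometric Measure Theory}. Springer (1969).

\bibitem{Forster}
O. Forster. {\em Lectures on Riemann Surfaces}. Springer (1981).

\bibitem{KamimotoSauzin}
S. Kamimoto, D. Sauzin. Iterated convolutions and endless Riemann surfaces.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 20} (2020), 177--215.

\bibitem{KNPS}
L. Katzarkov, A. Noll, P. Pandit, C. Simpson. Harmonic maps to buildings and singular perturbation theory.
{\tt arXiv:1311.7101}.

\bibitem{Nikolaev}
N. Nikolaev. Geometry and resurgence of WKB solutions of Schr\"odinger equations. {\tt arXiv:2410.17224}.

\bibitem{Palais}
R. Palais. Lusternik--Schnirelman theory on Banach manifolds. {\em Topology} {\bf 5} (1966), 115--132.

\bibitem{Sauzin}
D. Sauzin. Nonlinear analysis with resurgent functions. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} (4) {\bf 48} (2015),
667--702.

\bibitem{abmade}
C. Simpson. {\em Asymptotic Behavior of Monodromy}. Lecture Notes in Math. {\bf 1502}, Springer (1991).

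\bibitem{Simpson}
C. Simpson. Asymptotics for general connections at infinity. {\em Ast\'erisque} {\bf 297} (2004), 189--231.
Numbering refers to {\tt arXiv:math/0311531}.

\bibitem{Voros}
A. Voros. The return of the quartic oscillator: the complex WKB method. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}
{\bf 39} (1983), 211--338.

\end{thebibliography}
\end{document}
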